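\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{A short proof that Baumslag's metabelian group has exponential Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kassabov and Riley's theorem that the Dehn function of Baumslag's metabelian group is exponential. The lower bound is the area of a parallelogram in the plane. The upper bound comes from iterating one substitution and then sorting. We also show, by rewriting words, that the torsion analogues of the group have quadratic Dehn functions.

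\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F10, 20F16 \\
\emph{Key words and phrases:} Dehn function, Baumslag's group, metabelian group, signed area, lamplighter group
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the group
$$
\Gamma \ = \ \left\langle \, a,s,t \ \left| \ [a,a^t]=1, \ [s,t]=1, \ a^s=aa^t \, \right. \right\rangle,
$$
where $x^y$ means $y^{-1}xy$ and $[x,y]$ means $x^{-1}y^{-1}xy$. Baumslag~\cite{Baumslag} introduced it to show that the derived subgroup of a finitely presented metabelian group can be free abelian of infinite rank. For $m\geq 2$, let $\Gamma_m$ be the quotient obtained by adding the relation $a^m=1$. The elements $a$ and $t$ generate $\Z\wr\Z$ in $\Gamma$, and a lamplighter group in $\Gamma_m$.

Fix a finite presentation of a group. If a word $w$ represents $1$, then $\Area(w)$ is the least $N$ for which $w$ is freely equal to a product of $N$ conjugates of relators and their inverses. The \emph{Dehn function} $\Area(n)$ is the greatest area of such a word of length $\abs{w}\leq n$. If $u$ and $v$ represent the same element, the \emph{cost} of converting $u$ to $v$ is $\Cost(u,v):=\Area(u^{-1}v)$. Cost is symmetric and satisfies the triangle inequality. It is unchanged by free reduction, by inverting both words, and by multiplying both on the same side by the same word. In particular, conjugate words have equal areas.

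As usual, $f\preceq g$ means that $f(n)\leq Cg(Cn+C)+Cn+C$ for some $C>0$ and all $n$, and $f\simeq g$ means that $f\preceq g\preceq f$. Note that $K^n\simeq 2^n$ for every $K>1$.

Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Kassabov--Riley~\cite{KR}] \label{exp thm}
Baumslag's group $\Gamma$ has Dehn function $\Area(n)\simeq 2^n$.
\end{thm}

For the lower bound, Kassabov and Riley construct an extension of $\Gamma$, identify its kernel as $\Z^2$ by means of $3\times 3$ matrices whose entries lie in two different rings, and compute the distortion of that kernel. We need no extension. We let $\Gamma$ act on the plane, where each relator traces a polygon of area at most $1$ and a commutator of length $4n+4$ traces a parallelogram whose area is the $n$--th Fibonacci number.

For the upper bound, they encode words by polynomials, estimate the cost of the change of variable $x\mapsto x+1$, and rewrite a given word in five stages. We replace all of this by the remark that conjugating a word on $a$ and $t$ by $s$ performs the substitution $a\mapsto aa^t$, $t\mapsto t$, at a cost of one relation per letter.

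The second theorem of~\cite{KR} is that the Dehn function of $\Gamma_m$ is $\preceq n^4$. We give an elementary proof of its sharp form.

\begin{thm}[Cornulier--Tessera~\cite{CT}] \label{poly thm}
For every $m\geq 2$, the group $\Gamma_m$ has Dehn function $\Area(n)\simeq n^2$.
\end{thm}

The proof in~\cite{CT} realises $\Gamma_m$ as a cocompact lattice in a locally compact group. (It is written for prime $m$, with a remark on the general case.) As explained in~\cite{KR}, the theorem also follows from the geometric results of~\cite{BNW} and~\cite{Drutu}. Remark~4.5 of~\cite{KR} doubts that direct manipulation of words can reach the quadratic bound. We show that it can.

\medskip

\emph{Background.} Several of our ingredients come from earlier work. Proposition~\ref{signed area} is a discrete version of Thurston's method of bounding areas in $\Sol$ from below by integrating a differential form~\cite{ECHLPT}. Cornulier and Tessera~\cite{CT2} discretised and generalised that method in their work on the ``SOL obstruction''. Our point is that it applies directly to $\Gamma$. The commutators we test it on, and the appearance of Fibonacci numbers, are from~\cite{KR}; our action on the plane is a geometric counterpart of the specialisation $x^2+x=1$ made there.

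The substitution above is the familiar one that makes $\Gamma$ an ascending HNN extension of $\Z\wr\Z$. Lemma~\ref{swap} is Baumslag's induction~\cite{Baumslag}, with costs counted much as in~\cite[Lemma~3.1]{KR}. The plan of eliminating $s$ and then sorting is also that of~\cite{KR}. Wang~\cite{Wang} has extended Theorem~\ref{exp thm} to a larger family, as part of a general study of metabelian groups based on Gr\"obner bases and Bieri--Strebel presentations.

In Section~\ref{poly upper bound}, the words we call sweeps, and the idea of dividing by $1+x$ behind Lemma~\ref{lamplighter}, are adapted from~\cite[Section~4]{KR}. The final bisection is a form of Gromov's trick~\cite[5.A$_9$]{Gromov}, which is also used in~\cite{CT}. None of our proofs relies on a result from these sources.

\medskip

\emph{The organisation of this article.} Sections~\ref{lower bound} and~\ref{exp upper bound} prove the two halves of Theorem~\ref{exp thm}. Section~\ref{poly upper bound}, which is not needed for that theorem, proves Theorem~\ref{poly thm}.

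\section{A Dehn function lower bound via signed area} \label{lower bound}

Suppose a finitely presented group $\langle A\mid R\rangle$ acts on the left on $\R^2$ by affine maps of determinant $\pm1$. A word $w=g_1\cdots g_n$ representing $1$ traces the closed polygon with vertices $p_k:=g_1\cdots g_k(0)$, for $0\leq k\leq n$. Denote the signed area of this polygon by
$$
\alpha(w) \ := \ \tfrac12\sum_{k=1}^n \det(p_{k-1},p_k).
$$

\begin{prop} \label{signed area}
If $\abs{\alpha(r)}\leq 1$ for all $r\in R$, then $\Area(w)\geq\abs{\alpha(w)}$ for every word $w$ representing $1$.
\end{prop}

\begin{proof}
A path followed out and back contributes nothing to signed area, so freely equal words have the same value of $\alpha$. If $u$ and $v$ represent $1$, then $\alpha(uv)=\alpha(u)+\alpha(v)$ and $\alpha(u^{-1})=-\alpha(u)$. For any word $g$, the polygon of $gug^{-1}$ goes out along a path, round the image under $g$ of the polygon of $u$, and back along the same path. So $\alpha(gug^{-1})=\pm\alpha(u)$. Hence a product of $N$ conjugates of relators and their inverses has $\abs{\alpha}\leq N$.
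\end{proof}

Let $F_n$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$. Put $e:=(1,0)$ and $M:=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, so that $\det M=-1$ and $M^ne=(F_{n+1},F_n)$. For $p\in\R^2$, define
$$
a(p):=p+e, \qquad t(p):=Mp, \qquad s(p):=M^{-1}p.
$$
Then $a$, $a^t$ and $a^s$ are the translations by $(1,0)$, $(0,1)$ and $(1,1)$, respectively, and $s$ commutes with $t$. So this is an action of $\Gamma$.

Because $s$ and $t$ fix the origin, only the letters $a^{\pm1}$ contribute edges to a polygon. Thus the relator $[a,a^t]$ traces a unit square, $(a^s)^{-1}aa^t$ traces half of one, and $[s,t]$ traces a point. Proposition~\ref{signed area} therefore applies.

The word $w_n:=[a,a^{t^{-n}}]$ has length $4n+4$, and it represents $1$ in $\Gamma$ by Lemma~\ref{swap} below. As $a^{t^{-n}}$ is the translation by $M^ne$, the polygon of $w_n$ is a parallelogram with sides $(1,0)$ and $(F_{n+1},F_n)$. Its area is $F_n$. So
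$$
\Area(4n+4) \ \geq \ \Area(w_n) \ \geq \ F_n .
$$
The Fibonacci numbers grow exponentially, so this gives the lower bound in Theorem~\ref{exp thm}.

\section{An exponential upper bound on the Dehn function of $\Gamma$} \label{exp upper bound}

For $i\in\Z$, write $a_i:=a^{t^i}$. Let $\varphi$ be the substitution $a\mapsto aa^t$, $t\mapsto t$ on words on $a$ and $t$. It at most quadruples length, and $\varphi(a_i)$ is freely equal to $a_ia_{i+1}$. The equalities $a^s=\varphi(a)$ and $t^s=\varphi(t)$ are defining relations of $\Gamma$. Applying them letter by letter gives
\begin{equation} \label{substitution}
\Cost(u^s,\varphi(u)) \ \leq \ \abs{u} \qquad \text{for every word $u$ on $a$ and $t$.}
\end{equation}

\begin{lemma} \label{swap}
If $k\geq1$ and $\abs{i-j}\leq k$, then $a_i^{\pm1}$ and $a_j^{\pm1}$ commute in $\Gamma$, and swapping them costs at most $6^k$.
\end{lemma}

\begin{proof}
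The commutator of the two terms is freely conjugate to $[a_0,a_{\abs{i-j}}]^{\pm1}$. So the case $k=1$ is a defining relation, and to pass from $k$ to $k+1$ we need only swap $a_0$ with $a_{k+1}$. Applying~\eqref{substitution} to $u=[a_0,a_k]$, which has length $4k+4$ and area at most $6^k$, gives
$$
\Cost(a_0a_1\,a_ka_{k+1}, \ a_ka_{k+1}\,a_0a_1) \ \leq \ 6^k+4k+4.
$$
In the first of these two words, move $a_k$ to the front and $a_1$ to the end. This takes three swaps, each costing at most $6^k$, and yields $a_ka_0a_{k+1}a_1$. Now cancel the initial $a_k$ and the final $a_1$ from both words to get
\[
\Cost(a_0a_{k+1}, \ a_{k+1}a_0) \ \leq \ 4\cdot 6^k+4k+4 \ \leq \ 6^{k+1}. \qedhere
\]
\end{proof}

\begin{lemma} \label{independence}
If a product of terms $a_i^{\pm1}$ represents $1$ in $\Gamma$, then each $a_i$ has exponent sum zero in that product.
\end{lemma}

\begin{proof}
Define maps of the ring $\Z[x,x^{-1},(1+x)^{-1}]$ to itself by $a(f):=f+1$, $t(f):=x^{-1}f$ and $s(f):=(1+x)^{-1}f$. Then $a_i$ is translation by $x^i$ and $a^s$ is translation by $1+x$, so the relations of $\Gamma$ hold. The powers of $x$ are linearly independent over $\Z$, and the claim follows.
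\end{proof}

The next proposition completes the proof of Theorem~\ref{exp thm}.

\begin{prop} \label{upper}
The Dehn function of $\Gamma$ satisfies $\Area(n)\leq n16^n+(n4^n)^2\,6^{4n}$ for all $n\geq1$.
\end{prop}

\begin{proof}
Let $w$ be a word of length at most $n$ that represents $1$. The exponent sums of $s$ and of $t$ in $w$ are zero, since killing $a$ maps $\Gamma$ onto $\Z^2$. Let $g_1,\ldots,g_l$ be the letters of $w$ other than $s^{\pm1}$, in order. Then $w^{s^n}$, which has the same area as $w$, is freely equal to
$$
g_1^{s^{h_1}}\cdots\, g_l^{s^{h_l}},
$$
where $n-h_k$ is the exponent sum of $s$ before $g_k$ in $w$. Note that $0\leq h_k\leq 2n$.

For a letter $g$, applying~\eqref{substitution} $h$ times converts $g^{s^h}$ to $\varphi^h(g)$ at a cost of at most $1+4+\cdots+4^{h-1}\leq4^h$. So at a cost of at most $n16^n$ we reach
$$
v \ := \ \varphi^{h_1}(g_1)\cdots\varphi^{h_l}(g_l).
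$$
Here $\varphi^h(t)=t$, and $\varphi^h(a)$ is freely a product of $2^h$ terms from $\{a_0,\ldots,a_h\}$. At most $n$ of the factors of $v$ are $t^{\pm1}$. Move these to the right-hand end, where they cancel, using the free equalities $t^{\pm1}a_i=a_{i\mp1}t^{\pm1}$. This expresses $v$ freely as a product of at most $n4^n$ terms $a_i^{\pm1}$ with $-n\leq i\leq 3n$.

Sort these terms by index. This takes at most $(n4^n)^2$ swaps, each costing at most $6^{4n}$ by Lemma~\ref{swap}. By Lemma~\ref{independence}, the sorted product freely reduces to the empty word.
\end{proof}

\section{A quadratic upper bound on the Dehn function of $\Gamma_m$} \label{poly upper bound}

From now on we work in $\Gamma_m$, and implied constants depend only on $m$. Lemma~\ref{independence} holds in $\Gamma_m$ with exponent sums taken modulo $m$. The proof is the same, with coefficients in $\Z/m\Z$: the polynomials $x$ and $1+x$ are monic, hence not zero divisors, so the powers of $x$ remain independent after we invert them.

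Since $(a^c)^s=a^c(a^c)^t=(a^c)^ta^c$, we have the identities
\begin{equation} \label{moves}
(ta^c)^s \ = \ a^c\,t\,a^c, \qquad (a^ct^{-1})^s \ = \ a^c\,t^{-1}a^c \qquad (0\leq c<m).
\end{equation}
There are finitely many of them, so each costs $O(1)$. Used from right to left, they allow us to shorten any relation between $a$ and $t$.

\begin{lemma} \label{lamplighter}
A word on $a$ and $t$ of length $\ell$ that represents $1$ in $\Gamma_m$ has area $O(\ell^2)$.
\end{lemma}

\begin{proof}
At a cost of $O(\ell)$, put the word in the form
$$
v \ = \ a^{b_0}t^{\epsilon_1}a^{b_1}\cdots\, t^{\epsilon_k}a^{b_k}, \qquad \epsilon_i=\pm1, \quad 0\leq b_i<m, \quad k\leq\ell.
$$
The $\epsilon_i$ sum to zero, so $v$ is freely equal to $\prod_{i=0}^k a_{j_i}^{b_i}$, where $j_i:=-(\epsilon_1+\cdots+\epsilon_i)$ has the same parity as $i$. Lemma~\ref{independence} then gives $\sum_i(-1)^ib_i\equiv0 \pmod m$. In particular, $v$ is empty if $k=0$.

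Suppose $k>0$. There are $c_1,\ldots,c_k\in\{0,\ldots,m-1\}$ such that
$$
b_0\equiv c_1, \quad b_1\equiv c_1+c_2, \quad \ldots, \quad b_{k-1}\equiv c_{k-1}+c_k, \quad b_k\equiv c_k \pmod m.
$$
Indeed, the first $k$ congruences determine the $c_i$, and the last holds because the alternating sum vanishes. So at a cost of $O(k)$ we can convert $v$ to $\prod_{i=1}^k a^{c_i}t^{\epsilon_i}a^{c_i}$ and then, by~\eqref{moves}, to $(u_1\cdots u_k)^s$. Here $u_i=ta^{c_i}$ if $\epsilon_i=1$, and $u_i=a^{c_i}t^{-1}$ if $\epsilon_i=-1$.

Both signs occur, so somewhere in the cyclic word $u_1\cdots u_k$ a factor ending in $t^{-1}$ is followed by one beginning with $t$. Conjugate, cancel this pair, and reduce the exponents of $a$ modulo $m$. In all, a cost of $O(k)$ has replaced $v$ by a word of the same form with $k-2$ in place of $k$. Repeating this gives $\Area(v)=O(k^2)$.
\end{proof}

A \emph{sweep of degree $d$} is a word freely equal to
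\begin{equation} \label{sweep}
a_0^{c_0}a_1^{c_1}\cdots a_d^{c_d} \ = \ (a^{c_0}t^{-1})(a^{c_1}t^{-1})\cdots(a^{c_d}t^{-1})\,t^{d+1}
\end{equation}
for some $c_i\in\{0,\ldots,m-1\}$. It is then also a sweep of every higher degree.

\begin{lemma} \label{sweeps}
Let $u$ and $u'$ be sweeps of degree $d\geq1$.
\begin{enumerate}
\item[(i)] Each of $u^t$ and $u^s$ can be converted to a sweep of degree $d+1$ at a cost of $O(d)$.
\item[(ii)] The product $uu'$ can be converted to a sweep of degree $d$ at a cost of $O(d^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The word $u^t$ is already such a sweep. For $u^s$, apply~\eqref{moves} to each bracket in~\eqref{sweep} and $t^s=t$ to each remaining letter, and then reduce the exponents of $a$ modulo $m$.

(ii) The $a_i$ commute by Lemma~\ref{swap}, so $uu'$ is equal in $\Gamma_m$ to a sweep $u''$ of degree $d$. By~\eqref{sweep}, $(uu')^{-1}u''$ is freely equal to a word on $a$ and $t$ of length $O(d)$. Apply Lemma~\ref{lamplighter}.
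\end{proof}

Put $z:=st$, and write $\overline{w}$ for the result of deleting all letters $a^{\pm1}$ from a word $w$.

\begin{prop} \label{bisection}
There is a constant $K$ with the following property. If $n$ is a power of $2$ and $\abs{w}\leq n$, then there is a sweep $u$ of degree $3n$ such that $\Cost(w, \, u^{z^{-n}}\overline{w})\leq Kn^2$.
\end{prop}

\begin{proof}
Suppose $n=1$. If $w=a^{\pm1}$, then Lemma~\ref{sweeps}(i) converts $w^z$ to a sweep $u$ of degree $3$ at bounded cost. Otherwise take $u$ to be empty.

Now assume the statement for $n$, and let $w=w_1w_2$ with $\abs{w_1},\abs{w_2}\leq n$. At a cost of at most $2Kn^2$, convert $w$ to $u_1^{z^{-n}}\overline{w_1}\,u_2^{z^{-n}}\overline{w_2}$, where $u_1$ and $u_2$ are sweeps of degree $3n$. This word is freely equal to
$$
\left(u_1^{g_1}u_2^{g_2}\right)^{z^{-2n}}\overline{w}, \qquad \text{where } g_1:=z^n \text{ and } g_2:=z^{-n}\,\overline{w_1}^{\,-1}z^{2n}.
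$$
Using $[s,t]=1$ a total of $O(n^2)$ times, put each of $g_1$ and $g_2$ in the form $s^it^j$. As $\abs{\overline{w_1}}\leq n$, we have $i,j\geq0$ and $i+j\leq3n$ in both cases. So at most $3n$ applications of Lemma~\ref{sweeps}(i), each costing $O(n)$, convert each $u_k^{g_k}$ to a sweep of degree $6n$. Lemma~\ref{sweeps}(ii) merges these two sweeps at a cost of $O(n^2)$.

The total cost is at most $2Kn^2+Ln^2$, where $L$ depends only on $m$. This is at most $K(2n)^2$ provided that we chose $K\geq L$.
\end{proof}

To prove Theorem~\ref{poly thm}, suppose that the word $w$ in Proposition~\ref{bisection} represents $1$. Then $\overline{w}$ represents $1$ in $\Z^2$, and so has area at most $n^2$. Hence $u$ represents $1$ in $\Gamma_m$, and is freely trivial by Lemma~\ref{independence}. So $\Area(n)\leq(K+1)n^2$ whenever $n$ is a power of $2$, and therefore $\Area(n)\preceq n^2$.

For the reverse inequality, apply Proposition~\ref{signed area} with $a$ acting trivially and with $s$ and $t$ acting as the translations by $(1,0)$ and $(0,1)$. The word $[s^n,t^n]$ traces a square of side $n$, so $\Area(4n)\geq n^2$.

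\end{document}
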